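# A smoothed upper bound theorem for convex hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place $n$ points anywhere in the unit ball of $\mathbb R^d$ and perturb them by independent Gaussian vectors of standard deviation $\sigma$. We prove that for every integer $m\ge2$, noise of size $\sigma\ge n^{-2/(m-1)}$ leaves at most $n^{d/m+o(1)}$ faces on the convex hull in expectation. The exponent is optimal whenever $m$ divides $d$, and the case $m=2$ is the exponent of the upper bound theorem. We also determine the worst-case expected number of faces, up to logarithmic factors, for all $n^{-2/(\lceil d/2\rceil-1)}\le\sigma\le1$. In dimension four this gives the complete answer, $\min\{n^2,\,n^{1/2}\sigma^{-3/4},\,\sigma^{-3/2}\}$. The upper bounds come from deterministic inequalities for simple polytopes whose slacks are not too small. They are proved by combining entropy estimates with Tverberg partitions.

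## 1. Introduction and main results

The cost of computing a convex hull depends on its number of faces. For $n$ points in $\mathbb R^d$, McMullen's upper bound theorem [13] gives a maximum of order $n^{\lfloor d/2\rfloor}$, whereas the hull of a Gaussian sample has polylogarithmic expected size. The smoothed analysis of Spielman and Teng [15] connects these extremes: an adversary chooses the input, which is then randomly perturbed.

Devillers, Glisse, Goaoc and Thomasse [8] studied the smoothed number of faces of convex hulls. They obtained upper bounds for noise uniform in a ball and for Gaussian noise in the plane, and lower bounds from perturbed samples of a sphere. Calka and Yukich [6] then developed the limit theory of the spherical model under ball noise, leaving aside the maximum over initial configurations. For Gaussian noise in the plane, Huiberts, Lee and Zhang [11] proved a nearly tight bound on that maximum.

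From dimension four on, a polytope can have far more faces than vertices. This is the source of the exponent $\lfloor d/2\rfloor$, and neither vertex counts nor spherical samples detect it. The question we address is how much noise is needed to lower this exponent, and by how much.

There is also a deterministic motivation. In a cyclic polytope, many vertices lie very close to facet hyperplanes which do not contain them. One may ask whether this is unavoidable, and what replaces the upper bound theorem when such near-incidences are excluded.

**1.1. The model.** Fix $d\ge2$ and let $n\ge d+1$. Given $x_1,\dots,x_n$ in the unit ball and independent standard Gaussian vectors $g_1,\dots,g_n$, let $K$ be the convex hull of the points $X_i:=x_i+\sigma g_i$. Writing $f_k$ for the number of $k$-faces, the *smoothed complexity* is
$$\mathcal S(n,\sigma):=\sup_{x_1,\dots,x_n}\ \mathbb E\sum_{k=0}^{d-1}f_k(K).$$
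Put $q:=\lfloor d/2\rfloor$ and $\bar q:=\lceil d/2\rceil$. Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $d$ unless indicated otherwise. We write $f\preceq g$ if $f\le C(\log n)^Cg$, and $f\approx g$ if $f\preceq g\preceq f$.

We obtain three kinds of results:

- a family of upper bounds for $\mathcal S(n,\sigma)$, one for each integer $m$, which attains the true exponent at every divisor of $d$;
- the order of $\mathcal S(n,\sigma)$ in an intermediate noise regime in every dimension $d\ge4$, and for all $\sigma\le1$ when $d=4$;
- deterministic versions of the upper bounds, valid for every simple polytope.

The method is to locate a random vertex of the polar polytope by a sequence of shrinking caps. If the $d$ constraints at the vertex split into few independent groups, volume estimates show that shrinking the cap reveals little information. Otherwise a Tverberg partition gives several disjoint groups of constraints, each of which reveals that information by itself. Since naming all $d$ constraints costs at most $d\log n$, the information revealed in this second way is limited too.

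**1.2. Noise regimes.** Table 1 lists the values of $\alpha$ for which we identify the exponent $e(\alpha)$ in $\mathcal S(n,n^\alpha)=n^{e(\alpha)+o(1)}$. The extremal inputs are grids lifted to a paraboloid.

| $\alpha$ | $e(\alpha)$ | extremal input |
|---|---|---|
| $\left[-\frac2{d-1},\,0\right]$ | $-\frac{\alpha(d-1)}2$ | a grid of dimension $d-1$ |
| $\left[-\frac2{\bar q-1},\,-\frac2{d-1}\right]$ | $\frac1q-\frac{\alpha(d-1)(q-1)}{2q}$ | many small pairs of skew grids |
| $-\frac2{m-1}$, where $m\ge2$ divides $d$ | $\frac dm$ | $d/m$ skew grids of dimension $m-1$ |
| $(-\infty,-2]$ | $q$ | $q$ skew rows of points |

*Table 1: Exponents for $d\ge4$.*

For example, when $d=12$ the noise levels $n^{-2}$, $n^{-1}$, $n^{-2/3}$, $n^{-2/5}$, $n^{-2/11}$ give the exponents $6,4,3,2,1$.

**1.3. Bounds on the number of faces.**

**Theorem 1.1** (smoothed upper bound theorem). *For every integer $m\ge1$, every $\varepsilon>0$ and all $0<\sigma\le1$,*
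$$\mathcal S(n,\sigma)\le C_{m,\varepsilon}\,n^{\varepsilon}\left(n^{1/m}\sigma^{-(m-1)/2}\right)^{d/(m+1)}.\tag{1.1}$$
*For $m\ge2$ and $\sigma=n^{-2/(m-1)}$,*
$$n^{(d-\lceil d/m\rceil)/(m-1)}\preceq\mathcal S(n,\sigma)\le C_{m,\varepsilon}\,n^{d/m+\varepsilon}.\tag{1.2}$$

The two exponents in (1.2) differ by at most $1/m$, and they coincide when $m$ divides $d$. The next result is sharp on whole intervals of noise levels.

**Theorem 1.2** (sharp regimes). *Let $d\ge4$.*

*(i) For all $\sigma>0$ we have $\mathcal S(n,\sigma)\le C(\sigma^{-1}\sqrt{\log n}+\log n)^{(d-1)/2}$. If $n^{-2/(d-1)}\le\sigma\le1$, then $\mathcal S(n,\sigma)\approx\sigma^{-(d-1)/2}$.*

*(ii) If $n^{-2/(\bar q-1)}\le\sigma\le n^{-2/(d-1)}$, then*
$$\mathcal S(n,\sigma)\approx n^{1/q}\,\sigma^{-(d-1)(q-1)/(2q)}.$$
*The upper bound holds for all $\sigma\le1$.*

*(iii) If $\sigma\le n^{-2}$, then $\mathcal S(n,\sigma)\approx n^q$.*

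*In particular, for $d=4$ and all $0<\sigma\le1$,*
$$\mathcal S(n,\sigma)\approx\min\{n^2,\ n^{1/2}\sigma^{-3/4},\ \sigma^{-3/2}\}.$$

We state the deterministic results in polar form. Let $Q\subset\mathbb R^d$ be a simple $d$-polytope. The *slack* of a facet $F$ is the affine function $s_F$ which vanishes on $F$ and has maximum $1$ on $Q$.

**Definition 1.1.** A vertex $p$ of $Q$ is *$w$-robust* if $s_F(p')\ge w$ whenever $p'$ is a vertex adjacent to $p$ and $F$ is the facet containing $p$ but not $p'$.

This notion is affine invariant. All vertices are $w$-robust if every nonzero slack at a vertex is at least $w$.

**Theorem 1.3** (robust vertices). *Let $Q$ be a simple $d$-polytope with at most $n$ facets, let $0<w\le1/2$, and put $\Delta:=w^{-1/2}$. The number $N$ of $w$-robust vertices satisfies:*

*(i) $N\le C\Delta^{d-1}$;*

*(ii) $N\le C_{m,\varepsilon}\Delta^\varepsilon(n^{1/m}\Delta^{m-1})^{d/(m+1)}$ for every integer $m\ge1$ and every $\varepsilon>0$;*

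*(iii) $N\le C\log^3(1/w)\,n^{1/q}\Delta^{(d-1)(q-1)/q}$ if $d\ge4$.*

**1.4. Remarks.**

(i) *Comparison with the literature.* Damerow and Sohler [7] bounded the smoothed number of vertices in all dimensions. The upper bound in Theorem 1.2(i) holds for every $d\ge2$, and for $d=2$ it is the bound of [11]. This is the easy part of the paper, and it is close in spirit to the count of caps by primal and polar volumes due to Arya, Arya, da Fonseca and Mount [2]. The main new results are the bounds involving powers of both $n$ and $\sigma$, and their deterministic forms in Theorem 1.3(ii) and (iii).

(ii) *Ideas taken from earlier work.* Proposition 2.1 balances normal cones against volume, as do [2] and the comparison of angles with perimeter in [11]. Conditions bounding slacks from below appear in [12, 11, 3], and Lemma 4.1 is a variant of the anti-concentration estimates in [11, 3]. Lemma 3.1 uses the proof of Tverberg's theorem [16] due to Sarkaria [14] and Bárány and Onn [5]. The resampling in Proposition 2.2 is a standard device in information theory; see [17].

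Our lower bounds adapt the skew lines and repeated blocks of Erickson [9] and the Delaunay examples of Amenta, Attali and Devillers [1]. The left exponent in (1.2) is the one found in [1] for nearly uniform samples of a polyhedron.

(iii) *Faces of a given dimension.* Since $K$ is almost surely simplicial, $f_j(K)\le2^df_k(K)$ for $j\le k$. The examples for Theorem 1.2(i) and (ii) have many edges, so these statements hold for each $f_k$ with $k\ge1$. Likewise, (1.2) holds for each $f_k$ with $k\ge\lceil d/m\rceil-1$.

(iv) *The spherical model.* With ball noise of radius $n^\alpha$ and $\alpha<-2/(d-1)$, the model of [6] has $\Theta(n)$ expected faces. Proposition 4.1 below allows arbitrary bounded perturbations. It shows that for $d\ge4$ the worst case in this range is larger by a power of $n$.

(v) *What remains open.* For $d\ge5$ and $-2<\alpha<-2/(\bar q-1)$, we identify $e(\alpha)$ only at the values in Table 1. Elsewhere, (1.1) with $m=\lceil2/|\alpha|\rceil$ gives the upper exponent $d|\alpha|/(2+|\alpha|)$, which we do not claim is optimal. We do not prove upper bounds for ball noise.

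Section 2 develops two entropy estimates for caps. Section 3 uses them to prove Theorem 1.3, and Section 4 proves Theorems 1.1 and 1.2.

## 2. Caps and entropy estimates

Throughout Sections 2 and 3, $Q$ is as in Theorem 1.3. After decreasing $w$ by a factor of at most two, we assume that $w$ is *dyadic*, that is, an integer power of $2$.

**2.1. Caps and Macbeath regions.** For each $w$-robust vertex $p$, fix an ordering $F_1,\dots,F_d$ of its facets. Their slacks are written $s_1,\dots,s_d$, or $s_j^p$ when the vertex must be specified. Put $J_p:=|\det(\nabla s_1,\dots,\nabla s_d)|$. By robustness, $Q$ contains the point $p_j$ at which $s_j=w$ and $s_k=0$ for $k\ne j$.

For a positive vector $\tau$, define the *cap*
$$Q_p(\tau):=\{u\in Q:\ s_j(u)\le\tau_j,\ 1\le j\le d\}.$$
A *level* is a vector $\tau\in[w,1]^d$, and levels are compared coordinatewise. Let $\mathbf1:=(1,\dots,1)$, so that $Q_p(\mathbf1)=Q$. Writing $|\cdot|$ for volume, convexity gives
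$$Q_p(\lambda\tau)\subset p+\lambda(Q_p(\tau)-p)\quad(\lambda\ge1),\qquad \frac{w^d}{d!}\le J_p|Q_p(w\mathbf1)|\le w^d.\tag{2.1}$$

A *form* is a linear combination of $s_1,\dots,s_d$. At level $\tau$ we use the norm $\|f\|:=\max_{Q_p(\tau)}|f|$ and put $\hat s_j:=s_j/\tau_j$, so that $\|\hat s_j\|\le1$. For $0<\eta\le1$, a set $B\subset[d]:=\{1,\dots,d\}$ is *$\eta$-free at $\tau$* if
$$\Big\|\sum_{j\in B}\alpha_j\hat s_j\Big\|\ge\eta\max_{j\in B}|\alpha_j|\quad\text{for all real }\alpha_j.$$
Suppose that, in some ordering of $B$, each $\hat s_j$ is at distance at least $\eta$ from the span of its predecessors. Then $B$ is $(\eta/2)^d$-free. Indeed, the last coefficient of a combination of norm $\nu$ is at most $\nu/\eta$ in absolute value, and deleting that term leaves a combination of norm at most $2\nu/\eta$.

The *core* of a cap is its image under the homothety of ratio $1/2$ about its centroid. For $y$ interior to $Q$, let $M(y):=(Q-y)\cap(y-Q)$ be the centered Macbeath region; see [10]. Put $\kappa:=2d+2$.

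**Lemma 2.1.** *If $y$ lies in the core of $S=Q_p(\tau)$, then*
$$M(y)\subset S-S\subset\kappa M(y),\qquad c|S|\le|M(y)|\le C|S|.$$
*Moreover, each $\nabla\hat s_j$ belongs to the polar body $M(y)^\circ$.*

*Proof.* If $z\in M(y)$, then $s_j(y\pm z)\ge0$, so $|\langle\nabla s_j,z\rangle|\le s_j(y)\le\tau_j$. This proves the last claim and shows that $y\pm z\in Q_p(2\tau)$. By (2.1), $z\in S-S$.

The centroid $g$ of $S$ satisfies $g-S\subset d(S-g)$, so $S-S\subset(d+1)(S-g)$. Also $y+\frac12(S-g)\subset S$. Hence $y+\kappa^{-1}(S-S)\subset Q$, which gives the second inclusion. The volume bounds follow. ∎

Now let $p$ be uniformly distributed on a nonempty set $\mathcal V$ of $w$-robust vertices. For each level $\tau$ under consideration, let $Y_\tau$ be uniform in the core of $Q_p(\tau)$, these points being independent given $p$. Note that $Y_{\mathbf1}$ is independent of $p$.

We write $H$, $h$ and $I$ for Shannon entropy, differential entropy and mutual information. Thus $H(p)=\log\#\mathcal V$ and $H(F_j)\le\log n$. We often use that $h(Y\mid W)\le\mathbb E\log|Z|$ when $Y$ lies in a set $Z$ determined by $W$.

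**2.2. Bounds from volume.** Call a vertex of $\mathcal V$ *compatible* with $Y_\tau=y$ if $y$ lies in the core of its cap at level $\tau$.

**Lemma 2.2.** *For every level $\tau$,*
$$H(p\mid Y_\tau)\le\sum_j\log\tau_j-\mathbb E\log\big(J_p|Q_p(\tau)|\big)+O(1).$$

*Proof.* Condition on $Y_\tau=y$. For compatible $p$, the simplices $\operatorname{conv}(0,\nabla\hat s_1^p,\dots,\nabla\hat s_d^p)$ lie in distinct inner normal cones of $Q$, so their interiors are disjoint. They all lie in $M(y)^\circ$, whose volume is at most $C/|M(y)|$ by John's theorem.

By Lemma 2.1, the weights $\omega_p:=J_p|Q_p(\tau)|/\prod_j\tau_j$ therefore sum to at most $C$ over compatible $p$. Gibbs' inequality gives
$$H(p\mid Y_\tau=y)\le\log C-\mathbb E[\log\omega_p\mid Y_\tau=y].$$
Average over $y$. ∎

**Lemma 2.3.** *Let $\tau'\le\tau$ be distinct levels, and let $B$ be $\eta$-free at $\tau$ for every $p\in\mathcal V$. Then*
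$$I(p;Y_{\tau'}\mid Y_\tau)\le\mathbb E\log\frac{|Q_p(\tau)|}{|Q_p(\tau')|}-\sum_{j\in B}\log\frac{\tau_j}{\tau_j'}+O\Big(\log\frac2\eta\Big).$$

*Proof.* Put $\delta_j:=\tau_j'/\tau_j$, and relabel so that $B=\{1,\dots,k\}$ and $\delta_1\le\dots\le\delta_k$. Given $Y_\tau=y$, the point $Y_{\tau'}$ lies in the union $Z$ of the caps $Q_p(\tau')$ over compatible $p$. Since $h(Y_{\tau'}\mid p,Y_\tau)=\mathbb E\log(2^{-d}|Q_p(\tau')|)$, it suffices by Lemma 2.1 to prove
$$|Z|\le C\eta^{-C}|M(y)|\,\delta_1\cdots\delta_k.\tag{2.2}$$

By John's theorem, choose coordinates in which $M(y)$ lies between the centered balls of radii $1$ and $\sqrt d$. Then $Z$ has diameter $O(1)$. By Lemma 2.1, the vectors $a_j^p:=\nabla s_j^p/\tau_j$ have length at most $1$ and satisfy $|\sum_{j\le k}\alpha_ja_j^p|\ge c\eta\max_j|\alpha_j|$. For $r\le k$ and $z=\sum_{j\le r}\alpha_ja_j^p$, the identity $|z|^2=\sum_{j\le r}\alpha_j\langle a_j^p,z\rangle$ then gives
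$$\max_{j\le r}|\langle a_j^p,z\rangle|\ge\eta_1|z|,\qquad\eta_1:=c\eta/d.\tag{2.3}$$

Divide the compatible vertices into $O(\eta^{-d^2})$ classes such that $|a_j^p-a_j^{p'}|\le\eta_1/2$ for all $j\le k$ within a class. Fix a class, and let $a_1,\dots,a_k$ be the vectors of one member.

If $p,p'$ belong to the class, $u\in Q_p(\tau')$ and $u'\in Q_{p'}(\tau')$, then nonnegativity of the slacks gives
$$\langle a_j^p,u-u'\rangle\le\delta_j,\qquad\langle a_j^{p'},u'-u\rangle\le\delta_j.$$
Hence $|\langle a_j,u-u'\rangle|\le\delta_j+\eta_1|u-u'|/2$. If $u-u'\in\operatorname{span}(a_1,\dots,a_r)$, then (2.3) gives $|u-u'|\le2\delta_r/\eta_1$.

Use orthonormal coordinates adapted to these spans. Once the last $d-r$ coordinates are fixed, the $r$th coordinate of a point in a cap of the class is confined to an interval. Its length is at most $2\delta_r/\eta_1$ for $r\le k$, and $O(1)$ for $r>k$. Fubini's theorem and summation over the classes give (2.2). ∎

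The cap volumes enter the last two lemmas with opposite signs, so they can be eliminated.

**Proposition 2.1.** *Let $\tau^0\ge\dots\ge\tau^r=w\mathbf1$ be levels, with $r\le d+1$. Suppose that for each $\ell<r$, the set $B_\ell$ is $\eta$-free at $\tau^\ell$ for every $p\in\mathcal V$. Then*
$$H(p\mid Y_{\tau^0})\le\frac12\sum_{\ell<r}\sum_{j\notin B_\ell}\log\frac{\tau_j^\ell}{\tau_j^{\ell+1}}+O\Big(\log\frac2\eta\Big).$$

*Proof.* Discard repeated levels and put $V:=\mathbb E\log(J_p|Q_p(\tau^0)|/w^d)$. Lemma 2.2 gives
$$H(p\mid Y_{\tau^0})\le\sum_j\log(\tau_j^0/w)-V+O(1).$$
Together with (2.1), it also gives $H(p\mid Y_{\tau^r})=O(1)$. Since
$$H(p\mid Y_{\tau^\ell})\le I(p;Y_{\tau^{\ell+1}}\mid Y_{\tau^\ell})+H(p\mid Y_{\tau^{\ell+1}}),$$
Lemma 2.3 and (2.1) yield
$$H(p\mid Y_{\tau^0})\le V-\sum_{\ell<r}\sum_{j\in B_\ell}\log\frac{\tau_j^\ell}{\tau_j^{\ell+1}}+O\Big(\log\frac2\eta\Big).$$
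Add the two bounds on $H(p\mid Y_{\tau^0})$. ∎

**2.3. Bounds from the facets.** Put $\Gamma:=2d+1$. For levels $\tau'\le\tau$, say that a possibly empty set $B\subset[d]$ *controls the step* $\tau\to\tau'$ if
$$\{u\in Q_p(\tau):\ s_j(u)\le\tau_j'\text{ for all }j\in B\}\subset Q_p(\Gamma\tau').$$

**Proposition 2.2.** *Suppose that $B$ controls $\tau\to\tau'$ for every $p\in\mathcal V$. Let $\mathcal Y$ be a finite collection of the points $Y_{\cdot}$ which includes $Y_\tau$ but not $Y_{\tau'}$. Then*
$$I(p;Y_{\tau'}\mid\mathcal Y)\le\sum_{j\in B}I(F_j;Y_{\tau'}\mid\mathcal Y)+O(1).$$

*Proof.* Write $Y:=Y_\tau$ and $Y':=Y_{\tau'}$. Put $\lambda:=\kappa+1$ and $\Lambda:=\kappa(\lambda\Gamma+1)$. Scaling the control property about $p$, and using (2.1) and Lemma 2.1, we obtain
$$u\in Q_p(\lambda\tau),\quad s_j(u)\le\lambda\tau_j'\ \ (j\in B)\quad\Longrightarrow\quad u-Y'\in\Lambda M(Y').\tag{2.4}$$

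For each $y$, partition $M(y)^\circ$ into $O(1)$ pieces such that the difference of two points in one piece lies in $\Lambda^{-1}M(y)^\circ$. This can be done measurably in $y$ by using a fine grid in coordinates normalizing the inertia ellipsoid of $M(y)$. Let $\chi$ record, for each $j\in B$, the piece of $M(Y')^\circ$ containing $\nabla s_j/\tau_j'$. Then $H(\chi\mid Y')=O(1)$.

Given $(\mathcal Y,Y',\chi)$, draw facets $F_j^*$, $j\in B$, independently of each other and of $p$, each with the conditional law of $F_j$. Let $F^*$ be this tuple and let $s_j^*$ be the slacks. Almost surely,
$$s_j^*(Y')\le\tau_j',\qquad|\langle\nabla s_j^*-\nabla s_j,z\rangle|\le\tau_j'\quad\text{for }z\in\Lambda M(Y').\tag{2.5}$$
The convex set
$$Z:=\{u\in Q\cap(Y+\kappa M(Y)):\ s_j^*(u)\le\tau_j'\text{ for all }j\in B\}$$
is determined by $(Y,F^*)$. By Lemma 2.1 and (2.5), it contains $Y'$ and is contained in $Q_p(\lambda\tau)$.

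We claim that $s_j<\lambda\tau_j'$ on $Z$ for all $j\in B$. Otherwise, by convexity, some $u\in Z$ has $\max_{j\in B}s_j(u)/\tau_j'=\lambda$. Then (2.4) applies to $u$. For a maximizing index $j$, (2.5) gives
$$\lambda\tau_j'=s_j(u)\le s_j(Y')+s_j^*(u)-s_j^*(Y')+\tau_j'\le3\tau_j',$$
which contradicts $\lambda>3$.

By (2.4) again, $|Z|\le C|Q_p(\tau')|$. Therefore $h(Y'\mid\mathcal Y,F^*)\le h(Y'\mid\mathcal Y,p)+O(1)$, that is,
$$I(p;Y'\mid\mathcal Y)\le I(F^*;Y'\mid\mathcal Y)+O(1).$$
Finally, subadditivity and conditional independence give
$$\begin{aligned}I(F^*;Y'\mid\mathcal Y)&\le H(F^*\mid\mathcal Y)-H(F^*\mid\mathcal Y,Y',\chi)\\&\le\sum_{j\in B}\big[H(F_j\mid\mathcal Y)-H(F_j\mid\mathcal Y,Y',\chi)\big]\\&\le\sum_{j\in B}I(F_j;Y'\mid\mathcal Y)+O(1).\end{aligned}$$
This proves the proposition. ∎

## 3. Counting robust vertices

**3.1. Proof of Theorem 1.3(i).** The set $\{1\}$ is $1$-free at level $\mathbf1$. Apply Proposition 2.1 to the chain $\mathbf1\ge w\mathbf1$, with $\mathcal V$ the set of all $w$-robust vertices. This gives $\log N\le(d-1)\log\Delta+O(1)$. ∎

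**3.2. Tverberg steps.** Fix a $w$-robust vertex $p$ and $0<\eta<1/(2d)$. For an integer $r\ge1$, call a level *$r$-crowded* if there is a linear space $L$ of forms such that more than $r\dim L$ of the $\hat s_j$ are at distance less than $\eta$ from $L$. We allow $L=\{0\}$.

We use Bárány's colorful Carathéodory theorem [4]: if each of at least $D+1$ finite subsets of $\mathbb R^D$ has the origin in its convex hull, then one can choose a point from each subset so that the origin lies in the convex hull of the chosen points.

**Lemma 3.1.** *If a dyadic level $\tau$ is $r$-crowded, then there is a dyadic level $\tau'\le\tau$ with $\prod_j(\tau_j'/\tau_j)\le2d\eta$ such that $r+1$ pairwise disjoint sets each control $\tau\to\tau'$.*

*Proof.* Choose $A\subset[d]$ with $\#A>r\dim L$ and forms $\ell_j\in L$ with $\|\hat s_j-\ell_j\|<\eta$ for $j\in A$. Let $b_0,\dots,b_r$ be the vertices of a simplex in $\mathbb R^r$ with centroid $0$. Apply the colorful Carathéodory theorem in $L\otimes\mathbb R^r$ to the sets $\{\ell_j\otimes b_k:0\le k\le r\}$, $j\in A$.

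We obtain a partition of $A$ into possibly empty sets $B_0,\dots,B_r$, and weights $\lambda_j\ge0$ with sum $1$, such that
$$\sum_{k=0}^r\Big(\sum_{j\in B_k}\lambda_j\ell_j\Big)\otimes b_k=0.$$
The only linear relations among the $b_k$ have equal coefficients, so the inner sums coincide. Hence the forms $f_k:=\sum_{j\in B_k}\lambda_j\hat s_j$ satisfy
$$\|f_k-f_{k'}\|\le\eta\quad\text{for all }k,k'.\tag{3.1}$$

Put $\lambda_j:=0$ outside $A$. If $\lambda_j=0$, put $\tau_j':=\tau_j$. Otherwise, let $\tau_j'$ be the smaller of $\tau_j$ and the least dyadic number that is at least $\eta\tau_j/\lambda_j$.

Evaluating (3.1) at $p_j$ shows that $\lambda_jw/\tau_j\le\eta$. Thus $\tau_j'\ge w$, and $\tau'$ is a level. Some $\lambda_j$ is at least $1/d$, and for this index $\tau_j'\le2d\eta\tau_j$.

Suppose that $u\in Q_p(\tau)$ and $s_j(u)\le\tau_j'$ for all $j\in B_k$. Then $f_k(u)\le2d\eta$, so (3.1) gives $f_{k'}(u)\le\Gamma\eta$ for every $k'$. All terms of these sums are nonnegative, so $\lambda_js_j(u)\le\Gamma\eta\tau_j$ for every $j$. Since also $s_j(u)\le\tau_j$, we conclude that $u\in Q_p(\Gamma\tau')$. ∎

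**Lemma 3.2.** *If $\tau$ is not $r$-crowded and $\delta_1,\dots,\delta_d\ge0$, then some set $B$ which is $(\eta/2)^d$-free at $\tau$ satisfies $\sum_{j\in B}\delta_j\ge\frac1r\sum_j\delta_j$.*

*Proof.* Scan the indices in decreasing order of $\delta_j$. Add $j$ to $B$ whenever $\hat s_j$ is at distance at least $\eta$ from the span of the forms already selected. The resulting set is $(\eta/2)^d$-free.

For every initial segment $A$ of the order, all $\hat s_j$ with $j\in A$ are at distance less than $\eta$ from the span of those with $j\in A\cap B$. Hence $\#A\le r\,\#(A\cap B)$. Summation by parts gives the claim. ∎

**3.3. Proof of Theorem 1.3(ii).** Fix $0<\varepsilon<1$ and put $\eta:=w^\varepsilon$. By part (i), we may assume that $w$ is small enough that $2d\eta\le\eta^{1/2}$.

*A sequence of levels.* For each $w$-robust vertex, start from $\tau^0=\mathbf1$. While $\tau^\ell$ is $1$-crowded, apply Lemma 3.1 with the largest $r\le d$ for which it is $r$-crowded, and call the new level $\tau^{\ell+1}$. Each step multiplies $\prod_j\tau_j$ by at most $w^{\varepsilon/2}$, so there are at most $2d/\varepsilon$ steps.

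Let $\ell_r$ be the first index at which the level is not $r$-crowded. These indices are nonincreasing in $r$. Since $\|s_j\|=1$ at level $\mathbf1$, we have $\ell_r=0$ for $r\ge d$. Put $\pi^r:=\tau^{\ell_r}$ for $r\ge1$ and $\pi^0:=w\mathbf1$, and define
$$\delta_j^r:=\frac12\log\frac{\pi_j^r}{\pi_j^{r-1}},\qquad W_r:=\sum_j\delta_j^r.$$
Then $W_r\ge0$, $W_r=0$ for $r>d$, and $\sum_{r\ge1}W_r=d\log\Delta$. For $1\le r\le d$, choose a set $B^r$ by Lemma 3.2 at level $\pi^r$, with weights $\delta_j^r$.

The levels, the controlling sets, the indices $\ell_r$ and the sets $B^r$ have at most $(C\log(1/w))^{C/\varepsilon}$ joint values. Let $\mathcal V$ be a largest class of vertices sharing these data. Put
$$\mathcal Y_\ell:=(Y_{\tau^0},\dots,Y_{\tau^\ell}),\qquad H_r:=H(p\mid\mathcal Y_{\ell_r}).$$
The sequence $H_r$ is nondecreasing and equals $H(p)$ for $r\ge d$.

*Two entropy bounds.* Proposition 2.1, applied to the chain $\pi^r\ge\dots\ge\pi^0$, gives
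$$H_r\le\sum_{k=1}^r\Big(1-\frac1k\Big)W_k+O\Big(\log\frac1\eta\Big)\tag{3.2}$$
for $r\le d$, and hence for all $r$.

If $\ell_r\le\ell<\ell_{r-1}$, then $\tau^\ell$ is $(r-1)$-crowded, so at least $r$ disjoint sets control the next step. Adding the corresponding inequalities of Proposition 2.2 gives
$$r\,I(p;Y_{\tau^{\ell+1}}\mid\mathcal Y_\ell)\le\sum_{j=1}^dI(F_j;Y_{\tau^{\ell+1}}\mid\mathcal Y_\ell)+O(1).$$
Sum over all steps. By the chain rule, each $F_j$ contributes at most $H(F_j)\le\log n$ in total. Thus
$$\sum_{r\ge2}r(H_r-H_{r-1})\le d\log n+O(1/\varepsilon).\tag{3.3}$$

*Combining the bounds.* Put $\mu:=m(m+1)$. Replacing the coefficient $r$ in (3.3) by $\min(r,\mu)$ and summing by parts yields
$$\mu H(p)\le d\log n+H_1+\sum_{r=1}^{\mu-1}H_r+O(1/\varepsilon).$$
Insert (3.2). The term $H_1$ is $O(\log(1/\eta))$. The coefficient of $W_k$, for an integer $k<\mu$, is
$$(\mu-k)\Big(1-\frac1k\Big)=m(m-1)-\frac{(k-m)(k-m-1)}k\le m(m-1).$$
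Consequently,
$$H(p)\le\frac d{m(m+1)}\log n+\frac{d(m-1)}{m+1}\log\Delta+O\Big(\varepsilon\log\Delta+\frac1\varepsilon\Big).$$
Exponentiate, multiply by the number of classes, and adjust $\varepsilon$. ∎

**3.4. Proof of Theorem 1.3(iii).** Here we find a single facet which determines a cap at which three slacks are free. In Steps 1 and 2, fix a $w$-robust vertex $p$ and use $(s_1,\dots,s_d)$ as coordinates. Thus $p=0$ and $Q\subset[0,1]^d$. Write $Q(t):=Q_p(t\mathbf1)$.

*Step 1: separating one slack from half of the slacks.* Let $T$ be the least dyadic number in $[w,1]$ such that either $T=1$, or $|s_k-s_l|\le T/2$ on $Q(T)$ for all $k,l$. The points $p_j$ show that $T\ge2w$. For every $v\in[d]$,
$$\{u\in Q:s_v(u)\le T/4\}\subset Q(T).\tag{3.4}$$
Indeed, a counterexample could be scaled toward $0$ until its largest coordinate equals $T$, contradicting the choice of $T$.

Put $D:=T^{-1}Q(T)$, so that $Q\subset D\subset[0,1]^d$. By minimality of $T$, there are $z\in D$ and indices $k,l$ with $z_k-z_l>1/4$. For each $j$, choose $y^j\in D$ with $y_j^j=1$, and let $y$ be the average of these points. Then $y\in D\cap[1/d,1]^d$, and
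$$\frac14<z_ky_l^l-z_ly_k^l=y_k\Big[\Big(\frac{z_k}{y_k}-\frac{z_l}{y_l}\Big)y_l^l+\Big(\frac{y_l^l}{y_l}-\frac{y_k^l}{y_k}\Big)z_l\Big].$$
Hence, for some $z'\in\{z,y^l\}$, the ratios $\phi_j:=z_j'/y_j\in[0,d]$ have a range of length at least $1/8$.

Their median is at distance at least $1/16$ from their minimum or their maximum. We therefore obtain an index $i$ and a set $A$ of $\bar q$ other indices such that the numbers $\phi_j-\phi_i$, $j\in A$, have the same sign and absolute value at least $1/16$. For a suitable sign, $\zeta:=\pm(z'-\phi_iy)$ satisfies
$$\zeta_i=0,\qquad c\le\zeta_j\le C\ \ (j\in A),\qquad|f(\zeta)|\le(d+1)\max_D|f|\ \text{ for every form }f.\tag{3.5}$$

*Step 2: tightening the slacks in $A$.* For dyadic $t\in[w,T]$, put
$$S_t:=\{u\in Q(T):s_j(u)\le t\text{ for }j\in A\}.$$
This set contains $tD$. It is the cap at the following level $\tau(t)$: the coordinates in $A$ equal $t$, the $i$th coordinate is the least dyadic number that is at least $\max_{S_t}s_i$, and all others equal $T$. In particular $\tau(T)=T\mathbf1$.

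Fix $a\in A$. At level $\tau(t)$ we have $\|\hat s_i\|\ge1/2$. Evaluation at $t\zeta$, using (3.5), shows that $\hat s_a$ is at distance at least $c$ from the span of $\hat s_i$. Thus $\{i,a\}$ is $c$-free at every $\tau(t)$.

Let $\eta_0$ be a small constant. Call $t$ *flat* if, for each $j\in A$, there are $\alpha_j,\beta_j$ with
$$|s_j-\alpha_js_a-\beta_js_i|\le\eta_0t\quad\text{on }S_t.$$
The value $w$ is not flat, as evaluation at $p_j$ shows for $j\in A\setminus\{a\}$.

Suppose that $t$ is flat. Evaluation at $t\zeta$ gives $|\zeta_j-\alpha_j\zeta_a|\le(d+1)\eta_0$. For $\eta_0$ small, it follows that $c\le\alpha_j\le C$, with constants independent of $\eta_0$. Choose $v\in A$ maximizing $\beta_j/\alpha_j$. Since $s_i\ge0$, we obtain
$$s_j\le Cs_v+C\eta_0t\quad\text{on }S_t,\qquad j\in A.$$
Choose $\eta_0$ and $c_0\le1/4$ so small that every $u\in S_t$ with $s_v(u)\le c_0t$ belongs to $S_{t/2}$.

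The same conclusion then holds for every $u\in Q$ with $s_v(u)\le c_0t$. Such a point lies in $Q(T)$ by (3.4). If it were outside $S_t$, we could scale it toward $0$ until $\max_{j\in A}s_j=t$, obtaining a contradiction.

Now let $t$ be the largest value which is not flat, and put $\tau:=\tau(t)$. For some $b\in A$, the set $\{i,a,b\}$ is $c$-free at $\tau$. Also, for some $v\in A$,
$$\{u\in Q:s_v(u)\le c_0t\}\subset Q_p(\tau)\subset\{u\in Q:s_v(u)\le t\}.\tag{3.6}$$
The first inclusion follows from (3.4) if $t=T$, and otherwise from the flatness of $2t$.

*Step 3: counting.* The data $(T,t,\tau_i,A,i,a,b,v)$ have $O(\log^3(1/w))$ possible values. Let $\mathcal V$ be a largest class sharing them, and put
$$\xi:=\tfrac12\log(T/w),\qquad\xi':=\tfrac12\log(t/w).$$
Apply Proposition 2.1 to the chain $\mathbf1\ge T\mathbf1\ge\tau\ge w\mathbf1$, with free sets $\{a\}$, $\{i,a\}$ and $\{i,a,b\}$. This gives
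$$\begin{aligned}H(p)&\le(d-1)(\log\Delta-\xi)+(d-2)\xi-\xi'+O(1)\\&=(d-1)\log\Delta-(\xi+\xi')+O(1).\end{aligned}\tag{3.7}$$
Applied only to $\tau\ge w\mathbf1$, the same proposition gives
$$H(p\mid Y_\tau)\le(q-1)\xi+(\bar q-2)\xi'+O(1)\le(q-1)(\xi+\xi')+O(1).$$

By (3.6) and scaling about $p$, the point $Y_\tau$ lies in a set determined by $F_v$ whose volume is at most $c_0^{-d}|Q_p(\tau)|$. Hence $I(p;Y_\tau\mid F_v)=O(1)$, and
$$\begin{aligned}H(p)&\le H(F_v)+I(p;Y_\tau\mid F_v)+H(p\mid Y_\tau)\\&\le\log n+(q-1)(\xi+\xi')+O(1).\end{aligned}\tag{3.8}$$
Adding $q-1$ times (3.7) to (3.8) yields
$$qH(p)\le\log n+(q-1)(d-1)\log\Delta+O(1).$$
Exponentiating and multiplying by the number of classes completes the proof. ∎

## 4. Proofs of main results

**4.1. The upper bounds.** Let $N_w(K)$ be the number of $w$-robust vertices of the polar of $K$ about its centroid. This polar is almost surely simple and has at most $n$ facets.

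**Lemma 4.1.** *For $w:=c(\sigma^{-1}\sqrt{\log n}+\log n)^{-1}$ with $c$ sufficiently small, every initial configuration satisfies*
$$\mathbb Ef_{d-1}(K)\le2\,\mathbb EN_w(K)+C.$$

*Proof.* Put $\theta:=c_1\sigma/\sqrt{\log n}$, where $c_1$ is small. Call a facet *bad* if a sample point other than its vertices lies within distance $\theta$ of its hyperplane.

Fix a set $A$ of $d$ sample indices. Condition on the points outside $A$ and on the differences of the points in $A$. This fixes the two unit normals to their affine hull; let $u$ be one of them. The mean of the points in $A$ is independent of the conditioning, so its component $Z$ along $u$ is Gaussian with variance $\sigma^2/d$.

The points in $A$ span a facet with outer normal $u$ exactly when $Z>Z_0:=\max_{j\notin A}\langle X_j,u\rangle$. This facet is bad exactly when, in addition, $Z\le Z_0+\theta$.

If $Z_0$ exceeds the mean of $Z$ by at least $\sqrt{2d\log n}$ standard deviations, the bad event has conditional probability at most $n^{-d}$. Otherwise, use the fact that the standard normal density at $t$ is at most $1+\max(t,0)$ times the upper tail at $t$. For $c_1$ small, this gives
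$$\mathbb P(Z_0<Z\le Z_0+\theta)\le\frac{\theta\sqrt d}\sigma\big(2+\sqrt{2d\log n}\big)\mathbb P(Z>Z_0)\le\frac{\mathbb P(Z>Z_0)}{2d}.$$
Summing over $A$ and both normals, the expected number of bad facets is at most $\mathbb Ef_{d-1}(K)/(2d)+2$. Each facet has $d$ neighbors, so the expected number of facets with a bad neighbor is at most $\mathbb Ef_{d-1}(K)/2+2d$.

Outside an event of probability $n^{-d}$, the diameter of $K$ is at most $D_0:=2+C\sigma\sqrt{\log n}$. The exceptional event contributes at most $1$ to $\mathbb Ef_{d-1}(K)$.

Translate the centroid of $K$ to the origin. Since $-K\subset dK$, we have $0\le1-\langle X,u\rangle\le d+1$ for $X\in K$ and $u\in K^\circ$. Suppose that a facet $F$ has no bad neighbor. Let $X$ be a vertex of $F$, and let $F'$ be the neighboring facet not containing $X$. At the vertex $p'$ of $K^\circ$ dual to $F'$,
$$1-\langle X,p'\rangle=\frac{\operatorname{dist}(X,\operatorname{aff}F')}{\operatorname{dist}(0,\operatorname{aff}F')}\ge\frac\theta{D_0}.$$
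Thus the vertex dual to $F$ is $\theta/((d+1)D_0)$-robust, which proves the lemma. ∎

The total number of faces of $K$ is at most $2^df_{d-1}(K)$. Lemma 4.1 and Theorem 1.3(i) therefore give the upper bound in Theorem 1.2(i).

For $n^{-2}\le\sigma\le1$ we have $\Delta\le C\sigma^{-1/2}\sqrt{\log n}$ and $\log\Delta=O(\log n)$. Parts (ii) and (iii) of Theorem 1.3 then give (1.1) and the upper bound in Theorem 1.2(ii).

For $\sigma\le n^{-2}$, all remaining upper bounds follow from McMullen's bound $Cn^q$, because
$$\frac{m^2-m+1}{m(m+1)}\ge\frac12,\qquad\frac{1+(d-1)(q-1)}q\ge q.$$
Substituting $\sigma=n^{-2/(m-1)}$ in (1.1) gives the upper bound in (1.2).

**4.2. Configurations with many stable faces.**

**Proposition 4.1.** *Let $1\le k\le d$, and let $d_1,\dots,d_k$ be nonnegative integers with sum $d-k$ and maximum $d_*$. Let $G,R\ge1$ be integers with $kG^{d-1}R^{d_*}\le n$. There are $n$ points in the unit ball such that, after any displacement of each point by at most $c(GR)^{-2}$, their hull has at least $G^{d-1}R^{d-k}$ faces of dimension $k-1$.*

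*Proof.* Take an orthogonal decomposition $\mathbb R^{d-1}=V_0\oplus\dots\oplus V_k$ with $\dim V_0=k-1$ and $\dim V_r=d_r$ for $r\ge1$. Fix affinely independent points $a_1,\dots,a_k\in V_0$, and put
$$\mathcal G_r:=\{0,1/R,\dots,(R-1)/R\}^{d_r}\subset V_r.$$
A *block* is a translate of $\bigcup_r(a_r+\mathcal G_r)$. Take the blocks with translation vectors in $\Lambda\{0,\dots,G-1\}^{d-1}$, where $\Lambda$ is a large constant, and lift their points by
$$z\mapsto(z/G,\ |z|^2/G^2).$$
Put all remaining points at $(0,\Lambda')$, for another large constant $\Lambda'$. The configuration has radius $O(1)$, so it suffices to prove the claim before scaling it into the unit ball.

Fix a block with translation vector $b$. Choose $y_r\in\mathcal G_r$ for each $r$, and put $z_r:=b+a_r+y_r$. Solving a fixed nonsingular linear system gives $o_0\in V_0$, with $|o_0|=O(1)$, such that $|a_r-o_0|^2-|y_r|^2$ does not depend on $r$. Put $o:=b+o_0+\sum_ry_r$. For a suitable $\rho=O(1)$, bounded independently of $\Lambda$, the function $P(z):=|z-o|^2-\rho^2$ satisfies
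$$P(b+a_r+y)=|y-y_r|^2\qquad(y\in V_r).$$
Thus $P$ vanishes at $z_1,\dots,z_k$ and is at least $R^{-2}$ at the other points of the block. For $\Lambda$ large, it follows that
$$P(z)\ge cR^{-2}(1+|z-o|)\tag{4.1}$$
at every point of every block other than $z_1,\dots,z_k$.

There is an affine function $\Phi$ on $\mathbb R^d$ whose value at the lift of $z$ is $P(z)/G^2$. Its gradient is $O(1)$, since $|o|=O(G)$. Moreover $\Phi(0,\Lambda')\ge1$ for $\Lambda'$ large.

Move each point by at most $\delta:=c_1(GR)^{-2}$. The values of $\Phi$ change by $O(\delta)$. Before the displacement, the $V_0$-components of the $k$ chosen lifts form a translate of a fixed simplex scaled by $1/G$. For $c_1$ small, there is therefore an affine function $\Psi$, depending only on the $V_0$-component, which agrees with $\Phi$ at the $k$ moved points and has gradient $O(G\delta)$.

At the moved lift of $z$ we have $|\Psi|\le C\delta(1+|z-o|)$. At the additional points we have $|\Psi|\le CG\delta$. By (4.1), for $c_1$ small, $\Phi-\Psi$ vanishes at the $k$ chosen points and is positive at all others. The chosen points thus span a face of dimension $k-1$. There are $G^{d-1}R^{d-k}$ choices, and they give distinct faces. ∎

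**4.3. The lower bounds.** Suppose that $d_*\ge1$ and that real numbers $G_0,R_0\ge1$ satisfy
$$G_0R_0\le\sigma^{-1/2},\qquad G_0^{d-1}R_0^{d_*}\le n.$$
We claim that
$$G_0^{d-1}R_0^{d-k}\preceq\mathcal S(n,\sigma).\tag{4.2}$$

Put $\lambda:=C(\log n)^{1/4}$ with $C$ large, and set
$$G:=\max(1,\lfloor G_0/\lambda\rfloor),\qquad R:=\max(1,\lfloor R_0/\lambda\rfloor).$$
If $G=R=1$, the left side of (4.2) is polylogarithmic and there is nothing to prove. Otherwise $GR\le\sigma^{-1/2}/\lambda$ and $kG^{d-1}R^{d_*}\le n$. With probability at least $1/2$, all Gaussian displacements are $O(\sigma\sqrt{\log n})$, and hence small enough for Proposition 4.1. Since $G\ge G_0/(2\lambda)$ and $R\ge R_0/(2\lambda)$, the claim follows.

For (1.2), take $k=\lceil d/m\rceil$ and choose all $d_r\le m-1$, which is possible because $d-k\le k(m-1)$. Put $G_0=1$ and $R_0=n^{1/(m-1)}$. Then (4.2) gives the stated lower bound for every $\sigma\le n^{-2/(m-1)}$. The case $m=2$ also proves Theorem 1.2(iii).

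For Theorem 1.2(i) and (ii), take $k=2$ and $(d_1,d_2)=(\bar q-1,q-1)$. In case (i), put $R_0=1$ and $G_0=\sigma^{-1/2}$. In case (ii), put
$$R_0=\big(\sigma^{-(d-1)/2}/n\big)^{1/q},\qquad G_0=\sigma^{-1/2}/R_0.$$
The assumed range of $\sigma$ is exactly the condition $G_0,R_0\ge1$, and $G_0^{d-1}R_0^{\bar q-1}=n$. The left side of (4.2) equals
$$\sigma^{-(d-1)/2}/R_0=n^{1/q}\sigma^{-(d-1)(q-1)/(2q)}.$$
When $d=4$, the three ranges in Theorem 1.2 cover $(0,1]$. This completes the proofs of Theorems 1.1 and 1.2. ∎
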